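\documentclass[letterpaper]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of GUE universality in random lozenge tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aggarwal and Gorin proved that the GUE--corners process describes uniformly random lozenge tilings of general domains near a straight piece of the boundary whose two neighbors meet it at 120 degrees. The main step of their proof is a concentration estimate, deduced from the universality of bulk local statistics and the regularity theory of limit shapes. We replace this step by an exact identity for the moments of three power sums, which follows from planarity by a sign-reversing involution. If the scaling constant is allowed to depend on the domain, then the argument applies to arbitrary domains, including those with holes.
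\end{abstract}

\tableofcontents

\section{Introduction}

A uniformly random lozenge tiling of a large domain often splits into frozen regions, filled by tiles of a single type, and a liquid region in which all three types mix; see \cite{CLP,CKP} and the book \cite{Gorin}. This paper is about the points where the liquid region touches a straight piece of the boundary. The tiles near such a point behave like the eigenvalues of a Gaussian random matrix and of its submatrices.

\begin{definition}\label{Def_GUE}
Let $M$ be an infinite Hermitian matrix whose entries on and above the diagonal are independent standard Gaussians, real on the diagonal and complex above it, with $\E|M_{ij}|^2=1$. Write $M_k$ for its top-left $k\times k$ corner and $\xi_1^k\le\dots\le\xi_k^k$ for the spectrum of $M_k$. The \emph{GUE--corners process} is the array $(\xi_i^k)_{1\le i\le k}$.
\end{definition}

The basic example is the regular hexagon of side $N$. The $k$th vertical grid line from its left side crosses $k$ horizontal lozenges, at heights $y_1^k<\dots<y_k^k$, and the array $(y_i^k-N/2)/\sqrt N$ converges in distribution to $\sqrt{3/8}\,\xi_i^k$ \cite{JN,Nordenstam}. Such a limit was predicted to be universal in \cite{JN,OR}. Gorin and Panova \cite{GP} established it for trapezoids with prescribed lozenges, called dents, along the long side, and Novak \cite{Novak} gave a second proof. General simply-connected domains were treated by Aggarwal and Gorin \cite{AG}, whose result is Theorem \ref{Theorem_AG} below.

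The proof in \cite{AG} cuts a trapezoid of width $L\asymp N$ out of the domain and conditions on its dents $\lambda_1<\dots<\lambda_L$. The GUE--corners limit supplied by \cite{GP,Novak} is then centered at a point which moves with the average of the $\lambda_i$. The difficulty is to show that this average fluctuates by $o(N^{1/2})$, since the martingale bound of \cite{CEP} gives only $O(N^{1/2})$. Aggarwal and Gorin overcame it by proving that the height function has variance $o(N)$ at every vertex. They combined the double-dimer model with a uniform version of the universality of local statistics \cite{Aggarwal}, variance bounds for the limiting Gibbs measures, and the regularity theory of \cite{DS}. Much finer results on fluctuations have since been obtained for broad classes of polygons \cite{BGG,Huang}, but they do not cover general domains.

We replace this entire step by one identity. Put $p_k=\sum_i(\lambda_i-c)^k$, with the constant $c$ chosen so that $\E p_1=0$. Whatever the domain looks like outside the trapezoid,
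\begin{equation}\label{eq_identity}
 \E p_1^4+3\bigl(\E p_1^2\bigr)^2+3\Var p_2=4\,\E[p_1p_3].
\end{equation}
The three terms on the left are nonnegative, and trivially $p_3=O(N^4)$. H\"older's inequality therefore shows that $p_1$ has order at most $N^{4/3}$. Thus the average of the dents fluctuates by $O(N^{1/3})$, which is enough.

The algebra behind \eqref{eq_identity} is known. Counts of matchings of a planar bipartite graph with boundary satisfy the Pl\"ucker relations; see \cite{Postnikov,Speyer}. We verify this by the path-switching method of \cite{FK,Kuo}. It follows that the dents form a polynomial ensemble, and averages of Schur polynomials over such ensembles obey the Giambelli formula \cite{BOS,ASW}. Identity \eqref{eq_identity} is the first nontrivial case of that formula. Equivalently, it is the first equation of the KP hierarchy, which has been used to compute cumulants in particular matrix models, for instance in \cite{OK}. Our contribution is the observation that this identity by itself forces the concentration needed for the GUE limit.

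Section \ref{Section_concentration} proves \eqref{eq_identity} directly. Section \ref{Section_proof} finishes the argument by the reduction to trapezoids of \cite{AG}, and Appendix \ref{Section_appendix} includes a short proof of the result of \cite{GP,Novak}. The only asymptotic theorem about tilings that we quote is the law of large numbers of \cite{CKP}. It is used once, to show that a bounded deterministic sequence of scaling constants has a limit. The pointwise bound on the height function from \cite{AG} is neither used nor reproved.

\subsection*{Notations}

For $x=(x_1,\dots,x_n)$ we write $\Delta(x)=\prod_{i<j}(x_j-x_i)$ and $\bar x=\frac1n\sum_i x_i$. The symmetric difference of two sets is $U\triangle W$, and $\ii=\sqrt{-1}$. Convergence of random arrays means convergence of their finite-dimensional distributions.

\section{Setup and main results}

\subsection{Tilings and trapezoids}

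Draw the triangular grid with unit edges so that one family of its lines is vertical. Each triangle then points left or right, and two triangles with a common edge point in opposite directions. The union of two such triangles is a \emph{lozenge}, and it is said to \emph{cross} their common edge. A lozenge is \emph{horizontal} if that edge is vertical. By a \emph{domain} we mean any finite union of triangles, and a \emph{tiling} is a partition of a domain into lozenges.

A \emph{trapezoid} $T$ with parameters $A,L\ge1$ is a convex quadrilateral on the grid with a vertical left side $I$ of length $A$, two slanted sides of length $L$ meeting $I$ at 120 degrees, and a vertical right side $J$ of length $A+L$. For $1\le k\le L$, the $k$th vertical line to the right of $I$ meets $T$ in $A+k$ edges, which we number $0,\dots,A+k-1$ from the bottom.

\begin{definition}
A trapezoid $T\subset R$ is \emph{embedded} in a tiling of $R$ if no lozenge of the tiling crosses $I$ or either slanted side. This is automatic if these three sides lie on the boundary of $R$.
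\end{definition}

We recall the standard encoding by Gelfand--Tsetlin patterns; see \cite[Section 2]{CLP}. If $T$ is embedded, then exactly $k$ of the $A+k$ edges on the $k$th line are crossed by lozenges. Their numbers $y_1^k<\dots<y_k^k$ interlace:
\begin{equation}\label{eq_interlace}
 y_i^{k+1}\le y_i^k<y_{i+1}^{k+1},\qquad 1\le i\le k<L.
\end{equation}
The entries of the last row $\lambda=(y_1^L,\dots,y_L^L)$ are the \emph{dents}. Given $\lambda$, the ways to tile the rest of $T$ correspond bijectively to integer arrays \eqref{eq_interlace} with last row $\lambda$. By Weyl's dimension formula, their number is
\begin{equation}\label{eq_dim}
 \frac{\Delta(\lambda)}{1!\,2!\cdots(L-1)!}.
\end{equation}
The center and the scale of the limit will be governed by
\begin{equation}\label{eq_mv}
 m(\lambda)=\bar\lambda-\frac{L-1}2,\qquad
 v(\lambda)=\frac1{L^3}\sum_{i=1}^L(\lambda_i-\bar\lambda)^2-\frac{L^2-1}{12L^2}.
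\end{equation}
Equivalently, $v(\lambda)=L^{-4}\sum_{i<j}\bigl[(\lambda_j-\lambda_i)^2-(j-i)^2\bigr]$, so that $0\le v(\lambda)\le(1+A/L)^2$.

\subsection{Approximation of domains}

The material of this subsection enters the proofs only in Section \ref{Section_last}. A tiling of a simply-connected domain has a \emph{height function} $H$, an integer-valued function on the vertices which is defined up to an additive constant. Orient vertical edges upward and all other edges to the right. Along a vertical or descending edge, $H$ increases by $1$ if a lozenge crosses the edge and stays constant otherwise. Along the remaining edges the rule is the opposite. We fix the constant at a boundary vertex. The restriction $h$ of $H$ to the boundary is then the same for all tilings.

We use the notion of convergence from \cite{AG}.

\begin{definition}\label{Def_convergence}
Let $R_N$ be tileable simply-connected domains with boundary height functions $h_N$, and put $\mathfrak R_N=N^{-1}R_N$ and $\mathfrak h_N(z)=N^{-1}h_N(Nz)$. Let $\mathfrak R\subset\mathbb R^2$ be simply connected with piecewise smooth boundary, and let $\mathfrak h:\partial\mathfrak R\to\mathbb R$. Call $z\in\mathfrak R$ and $z'\in\mathfrak R_N$ \emph{$\delta$-close} if they can be joined to a common point by paths shorter than $\delta$, lying in $\mathfrak R$ and in $\mathfrak R_N$ respectively. We write $(R_N,h_N)\to(\mathfrak R,\mathfrak h)$ if for every $\delta>0$ and all large $N$:
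\begin{enumerate}
 \item each point of either of the sets $\mathfrak R$, $\mathfrak R_N$ is $\delta$-close to a point of the other;
 \item each boundary point of either set is $\delta$-close to a boundary point of the other, with the values of $\mathfrak h$ and $\mathfrak h_N$ at these two points differing by less than $\delta$.
\end{enumerate}
\end{definition}

The following law of large numbers is due to Cohn, Kenyon, and Propp; see also \cite{Gorin} for a treatment of lozenges.

\begin{lemma}[{\cite[Theorem 1.1]{CKP}}]\label{Lemma_LLN}
Suppose that $(R_N,h_N)\to(\mathfrak R,\mathfrak h)$, and let $H_N$ be the height function of a uniformly random tiling of $R_N$. There is a deterministic continuous function $\mathfrak H$ on $\mathfrak R$ such that $\max_z|N^{-1}H_N(z)-\mathfrak H(z/N)|\to0$ in probability, where $z$ runs over the vertices in $R_N\cap N\mathfrak R$.
\end{lemma}

\subsection{Convergence to the GUE--corners: statements}

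Below, $T_N\subset R_N$ is a deterministic trapezoid with parameters $A=A(N)$ and $L=L(N)$, and $(y_i^k)$ is its array of horizontal lozenges. We first state the theorem of Aggarwal and Gorin, and then a version for arbitrary domains.

\begin{theorem}[\cite{AG}]\label{Theorem_AG}
Suppose that $(R_N,h_N)\to(\mathfrak R,\mathfrak h)$ and that $N^{-1}T_N$ converges to a trapezoid with sides of positive length. Assume that $T_N$ is embedded in a uniformly random tiling of $R_N$ with probability tending to $1$. Then there are constants $m_N\in\mathbb R$ and $\sigma\ge0$ for which
\begin{equation}\label{eq_AG}
 \left(\frac{y_i^k-m_N}{\sqrt N}\right)_{1\le i\le k}\longrightarrow\bigl(\sigma\xi_i^k\bigr)_{1\le i\le k},\qquad N\to\infty.
\end{equation}
\end{theorem}

This covers both theorems of \cite[Section 2.3]{AG}, the first of which is the case of three sides lying on $\partial R_N$. Rotating the grid gives the other five orientations of the trapezoid. The slanted sides may be shortened without changing the first rows of the array. So nothing is lost by taking them equal, and it suffices that a trapezoid with $L=\lfloor\eps N\rfloor$ fits into $R_N$ for some $\eps>0$.

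\begin{remark}
We have spelled out two conventions that are used in \cite[Section 4.2]{AG}: the fourth side of $T_N$ lies in $R_N$ along with the other three, and the position of $N^{-1}T_N$ converges along with its size. Without the latter, $T_N$ could alternate between two places with different values of $\sigma$. The next theorem covers that situation as well, with a scale that depends on $N$.
\end{remark}

\begin{theorem}\label{Theorem_any}
Let $R_N$ be arbitrary domains, and suppose that $L\to\infty$ while $A/L$ stays bounded. Choose a tiling of $R_N$ uniformly among those in which $T_N$ is embedded, assuming that there is at least one. Set $m_N=\E m(\lambda)$ and $v_N=\E v(\lambda)$. Then, along any subsequence on which the bounded sequence $v_N$ has a limit $v$,
\begin{equation}\label{eq_any}
 \left(\frac{y_i^k-m_N}{\sqrt L}\right)_{1\le i\le k}\longrightarrow\bigl(\sqrt v\,\xi_i^k\bigr)_{1\le i\le k}.
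\end{equation}
\end{theorem}

Here the domains may have holes, they need not converge, and they may be arbitrarily large compared with the trapezoids.

\section{Concentration estimate}\label{Section_concentration}

\subsection{Statement of the concentration bound}

In this section we fix a domain $R$ and a trapezoid $T\subset R$ with $L\ge2$. Let $\lambda$ be the dents of a tiling chosen uniformly among those in which $T$ is embedded. Put
\[
 c=\E\bar\lambda,\qquad p_k=\sum_{i=1}^L(\lambda_i-c)^k,
\]
so that $\E p_1=0$.

\begin{prop}\label{Prop_bound}
We have $\E p_1^4+3\Var p_2\le(4L)^{4/3}(A+L)^4$.
\end{prop}

This bound comes from the identity announced in the introduction.

\begin{prop}\label{Prop_identity}
We have $\E p_1^4+3(\E p_1^2)^2+3\Var p_2=4\,\E[p_1p_3]$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Prop_bound} assuming Proposition \ref{Prop_identity}]
The numbers $\lambda_i$ and $c$ lie in $[0,A+L]$, so $|p_3|\le L(A+L)^3$. Hence $Q=\E p_1^4+3\Var p_2$ satisfies
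\[
 Q\le4\,\E[p_1p_3]\le4L(A+L)^3\,\E|p_1|\le4L(A+L)^3\,Q^{1/4},
\]
and solving for $Q$ gives the claim.
\end{proof}

\subsection{Pl\"ucker relations}

Identify the edges of $J$ with $\mathcal X=\{0,\dots,A+L-1\}$. For an $L$-element set $S\subset\mathcal X$, an \emph{outer tiling with dents $S$} is a family of non-overlapping lozenges in $R$ that covers $R\setminus T$ and consists of the horizontal lozenges crossing the edges in $S$, together with lozenges lying outside $T$. Let $Z(S)\ge0$ be the number of such families. A tiling in which $T$ is embedded amounts to an array \eqref{eq_interlace} and an outer tiling with the same dents. So \eqref{eq_dim} gives
\begin{equation}\label{eq_law}
 \mathbb P(\lambda)=\frac{\Delta(\lambda)Z(\lambda)}{\sum_{\lambda'}\Delta(\lambda')Z(\lambda')}.
\end{equation}
Regard $Z$ as a function of increasing $L$-tuples, and extend it to an antisymmetric function on $\mathcal X^L$. The next lemma is all that we need to know about $R\setminus T$. It is a special case of the results in \cite{Speyer}, and we prove it by switching a path as in \cite{FK,Kuo}.

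\begin{lemma}\label{Lemma_Plucker}
For all $u_1,\dots,u_{L-1},w_0,\dots,w_L\in\mathcal X$,
\begin{equation}\label{eq_Plucker}
 \sum_{j=0}^L(-1)^j\,Z(u_1,\dots,u_{L-1},w_j)\,Z(w_0,\dots,w_{j-1},w_{j+1},\dots,w_L)=0.
\end{equation}
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
 \fill[gray!15] (0,0)--(0,2)--(1.732,3)--(1.732,-1)--cycle;
 \draw[very thick] (1.732,-1)--(0,0)--(0,2)--(1.732,3);
 \draw[dashed] (1.732,-1)--(1.732,3);
 \node at (0.65,1) {$T$};
 \node[left] at (0,1) {$I$};
 \node[above] at (1.732,3) {$J$};
 \draw[very thick] (1.732,-0.5) .. controls (4.2,-0.8) and (4.2,1.6) .. (1.732,1.3);
 \draw (1.732,0.1) .. controls (2.8,0) and (2.8,0.8) .. (1.732,0.7);
 \draw (1.732,1.9) .. controls (3,1.8) and (3,2.6) .. (1.732,2.5);
 \draw (4.1,2) ellipse (0.45 and 0.3);
 \foreach \y in {-0.5,0.7,1.9} {\fill (1.732,\y) circle (0.07);}
 \foreach \y in {0.1,1.3,2.5} {\draw[fill=white] (1.732,\y) circle (0.07);}
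 \node[left] at (1.7,-0.45) {$w$};
 \node[left] at (1.7,1.35) {$w'$};
\end{tikzpicture}
\caption{A schematic superposition of two outer tilings. Black points are dents of $\mathcal M$ only, and white points are dents of $\mathcal M'$ only. The involution exchanges the lozenges along the arc from $w$ to $w'$.}
\label{Figure_arcs}
\end{figure}

\begin{proof}
The left side is antisymmetric in the $u_i$ and in the $w_j$. We may therefore assume that both sequences are strictly increasing, and view them as sets $U$ and $W$. The terms with $w_j\in U$ vanish. Sorting the arguments in the other terms turns the left side into $(-1)^{L-1}$ times
\begin{equation}\label{eq_signed}
 \sum_{w\in W\setminus U}(-1)^{r(w)}\,Z(U\cup\{w\})\,Z(W\setminus\{w\}),\qquad r(w)=\#\{x\in U\triangle W:x<w\}.
\end{equation}
This is a signed count of triples $(w,\mathcal M,\mathcal M')$, in which $w\in W\setminus U$ and $\mathcal M$, $\mathcal M'$ are outer tilings with dents $U\cup\{w\}$ and $W\setminus\{w\}$. We construct a sign-reversing involution on these triples.

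For each lozenge belonging to exactly one of $\mathcal M$ and $\mathcal M'$, draw the segment joining the centers of its two triangles, and erase any part of it that is inside $T$. The center of each triangle of $R\setminus T$ lies on zero or two segments. So the drawing consists of disjoint loops and arcs, as in Figure \ref{Figure_arcs}. The ends of the arcs are the midpoints of those edges of $J$ which are dents of exactly one of the two tilings. These edges form the set $U\triangle W$.

Follow the arc that starts at $w$, and call its other end $w'$. Its lozenges belong alternately to $\mathcal M$ and $\mathcal M'$, beginning with $\mathcal M$. The triangles that it visits alternate in direction. The first and the last of them border $J$ from the right, and so both point right. Thus the arc visits an odd number of triangles and uses an even number of lozenges. Its last lozenge therefore belongs to $\mathcal M'$ and not to $\mathcal M$, which shows that $w'\in W\setminus U$.

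Now exchange the lozenges of this arc between $\mathcal M$ and $\mathcal M'$. We get outer tilings with dents $U\cup\{w'\}$ and $W\setminus\{w'\}$, and hence a triple with first entry $w'$. The drawing has not changed, so doing the same to the new triple returns the original one.

Finally, close the arc by a path from $w'$ to $w$ through the interior of $T$. The resulting simple closed curve separates the part of $J$ between $w$ and $w'$ from the rest of $J$, and no other arc meets it. So the elements of $U\triangle W$ strictly between $w$ and $w'$ are joined to one another in pairs. Their number is even, which means that $r(w')-r(w)$ is odd. The involution reverses signs, and \eqref{eq_signed} vanishes.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_identity}}

For nonnegative integers $a_1,\dots,a_L$ define
\[
 \widehat Z(a_1,\dots,a_L)=\sum_{x\in\mathcal X^L}Z(x)\prod_{i=1}^L(x_i-c)^{a_i}
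 =\sum_{\lambda_1<\dots<\lambda_L}Z(\lambda)\det\bigl[(\lambda_i-c)^{a_j}\bigr]_{i,j=1}^L.
\]
This function is antisymmetric. Multiply \eqref{eq_Plucker} by $\prod_i(u_i-c)^{a_i}\prod_j(w_j-c)^{b_j}$ and sum over all values of the $u_i$ and $w_j$. We find that \eqref{eq_Plucker} also holds with $\widehat Z,a,b$ in place of $Z,u,w$. Choose
\[
 (a_1,\dots,a_{L-1})=(0,\dots,L-2),\qquad(b_0,\dots,b_L)=(0,\dots,L-3,\,L-1,\,L,\,L+1).
\]
For $j\le L-3$ the first factor of the $j$th term has a repeated argument, so only three terms survive. With the abbreviation $[\alpha,\beta]=\widehat Z(0,\dots,L-3,\,L-2+\beta,\,L-1+\alpha)$, they give
\begin{equation}\label{eq_three}
 [0,0]\,[2,2]-[1,0]\,[2,1]+[2,0]\,[1,1]=0.
\end{equation}

The determinant in $[\alpha,\beta]$ equals $\Delta(\lambda)\,s_{(\alpha,\beta)}$, where $s_{(\alpha,\beta)}$ is the Schur polynomial in the variables $\lambda_1-c,\dots,\lambda_L-c$. By \eqref{eq_law}, we have $[\alpha,\beta]/[0,0]=\E s_{(\alpha,\beta)}$. So \eqref{eq_three} reads
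\begin{equation}\label{eq_Giambelli}
 \E s_{(2,2)}-\E s_{(1,0)}\,\E s_{(2,1)}+\E s_{(2,0)}\,\E s_{(1,1)}=0.
\end{equation}
In terms of power sums (see \cite[Chapter I]{Macdonald}),
\[
 s_{(1,0)}=p_1,\qquad s_{(2,0)}=\frac{p_1^2+p_2}2,\qquad s_{(1,1)}=\frac{p_1^2-p_2}2,\qquad s_{(2,2)}=\frac{p_1^4+3p_2^2-4p_1p_3}{12}.
\]
The middle term of \eqref{eq_Giambelli} vanishes because $\E p_1=0$. Multiplying the other two by $12$, we obtain
\[
 \E p_1^4+3\,\E p_2^2-4\,\E[p_1p_3]+3\bigl(\E p_1^2\bigr)^2-3\bigl(\E p_2\bigr)^2=0,
\]
which is the required identity. \qed

\section{Convergence to the GUE--corners process: proof}\label{Section_proof}

\subsection{Tilings of fixed trapezoids}

For deterministic dents the limit is given by the following result of Gorin--Panova and Novak. A proof of this form of the statement is in Appendix \ref{Section_appendix}.

\begin{lemma}[\cite{GP,Novak}]\label{Lemma_fixed}
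Consider a sequence of deterministic integer tuples $\lambda=(\lambda_1<\dots<\lambda_L)$ along which $L\to\infty$, the ratio $(\lambda_L-\lambda_1)/L$ is bounded, and $v(\lambda)\to v$. If $(y_i^k)$ is a uniformly random array \eqref{eq_interlace} with last row $\lambda$, then
\begin{equation}\label{eq_fixed}
 \left(\frac{y_i^k-m(\lambda)}{\sqrt L}\right)_{1\le i\le k}\longrightarrow\bigl(\sqrt v\,\xi_i^k\bigr)_{1\le i\le k}.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{Theorem_any}}

By \eqref{eq_mv},
\[
 m(\lambda)-m_N=\frac{p_1}L,\qquad v(\lambda)=\frac{p_2}{L^3}-\frac{p_1^2}{L^4}-\frac{L^2-1}{12L^2}.
\]
Since $A=O(L)$, Proposition \ref{Prop_bound} bounds both $\E p_1^4$ and $\Var p_2$ by $O(L^{16/3})$. Hence
\begin{equation}\label{eq_conc}
 \E\left(\frac{m(\lambda)-m_N}{\sqrt L}\right)^4=O(L^{-2/3}),\qquad\Var v(\lambda)=O(L^{-2/3}).
\end{equation}

Pass to a subsequence on which $v_N\to v$. By the second bound in \eqref{eq_conc}, there are $\eps_N\to0$ such that $|v(\lambda)-v|\le\eps_N$ with probability tending to $1$. Let $f$ be a bounded continuous function of finitely many entries of an array. Conditionally on $\lambda$, the array $y$ is uniform, and so
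\[
 \max_{\lambda:\,|v(\lambda)-v|\le\eps_N}\left|\E\left[f\left(\frac{y-m(\lambda)}{\sqrt L}\right)\,\middle|\,\lambda\right]-\E f\bigl(\sqrt v\,\xi\bigr)\right|\longrightarrow0,
\]
by Lemma \ref{Lemma_fixed} applied to a sequence of maximizers. Averaging over $\lambda$ shows that \eqref{eq_fixed} holds for our random dents. The first bound in \eqref{eq_conc} lets us replace $m(\lambda)$ there by $m_N$, which gives \eqref{eq_any}. \qed

\subsection{Proof of Theorem \ref{Theorem_AG}}\label{Section_last}

Condition on the event that $T_N$ is embedded. This changes the law of the tiling by $o(1)$ in total variation, so it affects neither \eqref{eq_AG} nor Lemma \ref{Lemma_LLN}. By Theorem \ref{Theorem_any}, it remains to check that $v_N$ converges. Then \eqref{eq_AG} holds with $\sigma^2=\lim v_NL/N$.

Let $\mathfrak T$ be the limit of $N^{-1}T_N$. An interior point of $\mathfrak T$ has a neighborhood that lies in $\mathfrak R_N$ for all large $N$. By Definition \ref{Def_convergence}, such a point is in the closure of $\mathfrak R$ but not on $\partial\mathfrak R$. So Lemma \ref{Lemma_LLN} applies throughout the interior of $\mathfrak T$. The functions $H_N$ are uniformly Lipschitz on the convex sets $T_N$, and therefore the convergence extends to the boundary: if $z_N\in T_N$ are vertices and $z_N/N$ converges, then $H_N(z_N)/N$ converges in probability to a constant.

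The increment of $H_N$ along a part of $J$ is the number of dents on that part. Thus the distribution function of the measure $\frac1L\sum_i\delta_{\lambda_i/L}$ converges in probability to a constant at each point. These measures are supported on a common bounded interval, so their variances also converge in probability to a constant. By \eqref{eq_mv} the same is true of $v(\lambda)$. Since $v(\lambda)$ is bounded, $v_N=\E v(\lambda)$ converges. \qed

\appendix

\section{The limit for fixed trapezoids}\label{Section_appendix}

We prove Lemma \ref{Lemma_fixed} by Novak's comparison of the array with a random matrix \cite{Novak}, which is \eqref{eq_Novak} below. In place of his expansion in Hurwitz numbers, we use the fact that a small corner of a large unitarily invariant matrix is nearly Gaussian. This fact is also known, see \cite{OV,MM}, and we verify the case that we need.

\begin{proof}[Proof of Lemma \ref{Lemma_fixed}]
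Fix $k$. If the law of a random $k\times k$ Hermitian matrix $B$ is invariant under unitary conjugation, then its characteristic function $\E e^{\ii\Tr\Theta B}$ depends only on the eigenvalues of the Hermitian matrix $\Theta$. By L\'evy's theorem, a sequence of such matrices converges in distribution to $sM_k$ if and only if
\begin{equation}\label{eq_Levy}
 \E e^{\ii\sum_jt_jB_{jj}}\longrightarrow e^{-\frac{s^2}2\sum_jt_j^2}\qquad\text{for all }t\in\mathbb R^k.
\end{equation}

\smallskip
\noindent{\bf Step 1: comparison with matrices.} Center the array by setting $x_i^n=y_i^n-\frac{n-1}2-m(\lambda)$, so that $x_i^L=\lambda_i-\bar\lambda$. Put $d_n=\sum_ix_i^n-\sum_ix_i^{n-1}$. Let $X_n=V_n\diag(x^n)V_n^*$, where $V_n$ is a Haar-distributed $n\times n$ unitary matrix independent of the array.

Given $x^n$, the first $n-1$ rows are uniformly distributed. A Schur polynomial is both a sum over arrays and a ratio of determinants \cite[Sections I.3 and I.5]{Macdonald}. Together with \eqref{eq_dim}, this gives, for generic $t\in\mathbb R^n$,
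\[
 \E\Bigl[e^{\ii\sum_{j\le n}t_jd_j}\Bigm|x^n\Bigr]=\frac{\prod_{j<n}j!}{\Delta(x^n)}\cdot\frac{\det[e^{\ii t_ax_b^n}]_{a,b=1}^n}{\prod_{a<b}2\ii\sin\frac{t_b-t_a}2}.
\]
The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that
\[
 \E\Bigl[e^{\ii\sum_{j\le n}t_j(X_n)_{jj}}\Bigm|x^n\Bigr]=\frac{\prod_{j<n}j!}{\Delta(x^n)}\cdot\frac{\det[e^{\ii t_ax_b^n}]_{a,b=1}^n}{\prod_{a<b}\ii(t_b-t_a)}.
\]
Let $\rho(t)=\frac{\sin(t/2)}{t/2}$, with $\rho(0)=1$. Comparing the two formulas and using continuity, we get for all $t\in\mathbb R^n$
\[
 \E e^{\ii\sum_{j\le n}t_j(X_n)_{jj}}=\E e^{\ii\sum_{j\le n}t_jd_j}\prod_{1\le a<b\le n}\rho(t_b-t_a).
\]
Apply this once with $n=k$, and once with $n=L$ and $t_{k+1}=\dots=t_L=0$. The result is
\begin{equation}\label{eq_Novak}
 \E e^{\ii\sum_{j\le k}t_j(X_L)_{jj}}=\E e^{\ii\sum_{j\le k}t_j(X_k)_{jj}}\prod_{j=1}^k\rho(t_j)^{L-k}.
\end{equation}

\smallskip
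\noindent{\bf Step 2: the $k$th row.} The numbers $\alpha_i=x_i^L/L$ are bounded, they sum to zero, and $\frac1L\sum_i\alpha_i^2\to s^2$, where $s^2=v+\frac1{12}$. Let $G$ be an $L\times k$ matrix of independent standard complex Gaussians. The first $k$ columns of $V_L^*$ have the law of $G(G^*G)^{-1/2}$. So the $k\times k$ corner of $X_L/\sqrt L$ has the law of
\[
 (G^*G/L)^{-1/2}\,B\,(G^*G/L)^{-1/2},\qquad B=L^{-1/2}G^*\diag(\alpha)\,G.
\]
The matrix $G^*G/L$ tends to the identity in probability. The law of $B$ is invariant under unitary conjugation. Since the $|G_{ij}|^2$ are independent exponential variables of mean $1$,
\[
 \E e^{\ii\sum_jt_jB_{jj}}=\prod_{j=1}^k\prod_{i=1}^L\left(1-\frac{\ii t_j\alpha_i}{\sqrt L}\right)^{-1}\longrightarrow e^{-\frac{s^2}2\sum_jt_j^2}.
\]
By \eqref{eq_Levy}, the matrix $B$ converges to $sM_k$, and hence so does the corner of $X_L/\sqrt L$.

Now replace $t$ by $t/\sqrt L$ in \eqref{eq_Novak}. Because $\rho(t_j/\sqrt L)^{L-k}\to e^{-t_j^2/24}$, the matrix $X_k/\sqrt L$ satisfies \eqref{eq_Levy} with $v$ in place of $s^2$. It therefore converges to $\sqrt v\,M_k$. Taking eigenvalues, we see that $x^k/\sqrt L$ converges in distribution to $\sqrt v\,\xi^k$.

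\smallskip
\noindent{\bf Step 3: the earlier rows.} All entries of the first $k-1$ rows lie between $x_1^k$ and $x_k^k$, which settles the case $v=0$. Suppose that $v>0$, so that the entries of $\sqrt v\,\xi^k$ are almost surely distinct. For $z_1<\dots<z_k$, let $P(z)$ be the polytope formed by the first $k-1$ rows of real interlacing arrays with $k$th row $z$.

Given $x^k$, the first $k-1$ rows of $x/\sqrt L$ are uniform on the points of a shifted lattice of mesh $L^{-1/2}$ inside $P(x^k/\sqrt L)$. Whenever $x^k/\sqrt L\to z$, these conditional laws tend to the normalized Lebesgue measure on $P(z)$, by convergence of Riemann sums. By Baryshnikov's theorem \cite{Baryshnikov}, that measure is the conditional law of the first $k-1$ rows of $\sqrt v\,\xi$ given $\sqrt v\,\xi^k=z$. Together with Step 2, this proves the joint convergence of the first $k$ rows. The shifts $\frac{n-1}2$ with $n\le k$ disappear after division by $\sqrt L$, and \eqref{eq_fixed} follows.
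\end{proof}

\end{document}
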